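\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coloc}{Coloc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\title{The Special Adjoint Functor Theorem for $\infty$-categories}
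\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $\infty$-categorical version of Freyd's Special Adjoint Functor Theorem: if a limit-closed full subcategory of a presentable $\infty$-category has a small cogenerating set, then every continuous functor from it to a locally small $\infty$-category has a left adjoint. The proof uses a large cardinal hypothesis of lower consistency strength than a strong cardinal. Under the same hypothesis, a stable presentable $\infty$-category satisfies Brown representability for the dual if and only if it has a cogenerator. We also show that the adjoint functor theorem cannot be proved in ZFC, even for subcategories of spectra, and that it is false without the ambient presentable $\infty$-category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A functor that preserves limits need not have a left adjoint. Freyd's General Adjoint Functor Theorem remedies this by a condition on the functor. His \emph{Special Adjoint Functor Theorem} (SAFT) places all the conditions on the domain: if a complete, locally small and well-powered category has a small cogenerating set, then every continuous functor from it to a locally small category is a right adjoint \cite{Fre}, \cite[V.8]{ML}. Nguyen, Raptis and Schrade \cite{NRS} extended the first theorem to $\infty$-categories and left the second open. Their substitute, the dual of \cite[Theorem 4.1.3]{NRS}, requires every object to be the limit of a single diagram in a fixed small subcategory. The difficulty is that Freyd's proof descends through a chain of subobjects, which has to stop. In an $\infty$-category the corresponding steps are not monomorphisms, and the objects can grow.

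\smallskip

Our main result (Theorem \ref{SAFT}) shows that the process stops nevertheless, provided that there are enough large cardinals. It establishes SAFT for every limit-closed full subcategory of a presentable $\infty$-category, and it asks nothing of the cogenerating set except that it detect equivalences. In particular, if a presentable $\infty$-category has such a set, then the accessibility assumption in Lurie's adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT} is superfluous for functors defined on it. The hypothesis we use, denoted (S) below, has lower consistency strength than one strong cardinal.

The special case of an inclusion functor has been studied before. Limit-closed subcategories of presentable $\infty$-categories are reflective under the weak Vop\v{e}nka principle \cite{CG}. The existence of cohomological localizations was derived from Vop\v{e}nka's principle in \cite{CSS}, from a proper class of supercompact cardinals in \cite{BCMR}, and from a proper class of $\Pi_3$-strong cardinals in \cite[Theorem 4.2]{CG}. Corollary \ref{reflective} derives it from (S) and identifies the local objects. Those earlier results do not apply to general continuous functors, which can fail to have adjoints in every model of set theory.

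\smallskip

The main application concerns Brown representability. Well generated triangulated categories satisfy Brown representability, and Neeman's book \cite{Ne} leaves open when their opposites do. Sufficient conditions were given by Neeman, by Krause \cite{Kr} and by Modoi \cite{Mo}. They require cogenerators that are perfect, or from which every object is built by a countable tower. We show, assuming (S), that the homotopy category of a stable presentable $\infty$-category satisfies Brown representability for the dual \emph{if and only if} it has a cogenerator (Theorem \ref{Brown}).

\smallskip

Both of the additional assumptions in our SAFT are there for a reason. If $V=L$ and there are no weakly compact cardinals, the theorem fails for the colocalizing subcategory generated by a single spectrum (Theorem \ref{L}). It is therefore independent of ZFC, in contrast with Freyd's theorem. If the ambient presentable $\infty$-category is dropped, the statement is refutable in ZFC (Theorem \ref{ZFC}). Two questions remain: we do not know the exact consistency strength of SAFT, and we do not know whether large cardinals are needed for Theorem \ref{Brown}.

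\bigskip

The paper is organized as follows. Section 2 contains the termination criterion for towers (Lemma \ref{tower}) and the resulting construction of universal elements (Proposition \ref{universal}). Transfinite towers of this kind go back to Dror and Dwyer \cite{DD}, and our use of elementary embeddings adapts an idea of Wilson \cite{Wi}. In Section 3 we deduce SAFT from the general adjoint functor theorem of \cite{NRS}. Section 4 treats Brown representability. In Section 5 we construct the counterexample in $L$, first for modules and then for spectra. Section 6 gives the counterexample in ZFC.

\bigskip

\noindent \textbf{Set-theoretical preliminaries.}
As in \cite{NRS}, we fix a Grothendieck universe and call its elements \emph{small}. A functor is \emph{continuous} if it preserves small limits. A cardinal $\kappa$ is \emph{$(\kappa+2)$-strong} if it is the critical point of an elementary embedding $j\colon V\to M$ into a transitive class with $V_{\kappa+2}\subset M$. Such a cardinal is inaccessible, and $j$ fixes every element of $V_\kappa$ (see \cite{Ka}). We consider two hypotheses.
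\begin{itemize}
\item[(S)] Every small cardinal lies below a small $\kappa$ which is $(\kappa+2)$-strong.
\item[(L)] $V=L$, and no small cardinal is weakly compact.
\end{itemize}
If $\lambda$ is a strong cardinal, then (S) holds for the universe $V_\lambda$. Hypothesis (L) holds in $L$ for its least uncountable universe.

\section{Towers and universal elements}

\subsection{Cogenerating sets}
We write $[X,Y]=\pi_0\map(X,Y)$. A full subcategory is \emph{limit-closed} if it is closed under equivalences and small limits.

\begin{defn}
A small set $\E$ of objects of an $\infty$-category $\D$ is \emph{cogenerating} if a morphism $f$ is an equivalence whenever $\map(f,E)$ is an equivalence for all $E\in\E$. An object $E$ of a stable $\infty$-category is a \emph{cogenerator} if the set of its shifts is cogenerating, that is, if $[X,\Sigma^nE]=0$ for all $n\in\mathbb Z$ implies $X\simeq0$.
\end{defn}

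A complete stable $\infty$-category has a cogenerating set exactly when it has a cogenerator, since we can take the product of the set.

\begin{example}\label{closure}
The \emph{limit closure} of a small set $\E$ in a complete $\infty$-category is the smallest limit-closed full subcategory $\D$ containing $\E$. The set $\E$ is cogenerating in $\D$. Indeed, the objects $Z$ for which $\map(f,Z)$ is an equivalence form a limit-closed subcategory, so the Yoneda lemma applies. In the stable case, the limit closure of the shifts of $E$ is the colocalizing subcategory $\Coloc(E)$ generated by $E$.
\end{example}

\subsection{A criterion for termination}
The usual dual of the small object argument needs cocompact objects, which are scarce in presentable $\infty$-categories (see \cite{GPR}). The next lemma replaces cocompactness. It concerns ordinary presheaves of sets. A tower $(Y_\alpha)$ indexed by ordinals is \emph{continuous} if $Y_\lambda\to\lim_{\alpha<\lambda}Y_\alpha$ is an isomorphism for every limit ordinal $\lambda$.

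\begin{lem}\label{tower}
Let $\kappa$ be $(\kappa+2)$-strong, let $I\in V_\kappa$ be a category, and let $Q\in V_\kappa$ be a set of maps of presheaves on $I$. Let $(Y_\alpha)_{\alpha<\kappa}$ be a continuous tower of presheaves $Y_\alpha\in V_\kappa$. For each $\alpha<\kappa$, let $q_\alpha\colon E_\alpha\to B_\alpha$ belong to $Q$, and let $g_\alpha\colon Y_\alpha\to B_\alpha$ be a map such that the composite $Y_{\alpha+1}\to Y_\alpha\to B_\alpha$ lifts along $q_\alpha$. Then $g_\alpha$ lifts along $q_\alpha$ for some $\alpha<\kappa$.
\end{lem}
\begin{proof}
Let $j\colon V\to M$ witness the assumption on $\kappa$. Applying $j$ to the data gives a continuous tower $(Y'_\alpha)$ and maps $q'_\alpha$, $g'_\alpha$ in $M$, indexed by $\alpha<j(\kappa)$. They agree with the original data for $\alpha<\kappa$, and $q'_\kappa\in j(Q)=Q$. The elements of $\lim_{\alpha<\kappa}Y_\alpha$ are compatible sequences, hence subsets of $V_\kappa$, so they all lie in $M$. By continuity we may identify $Y'_\kappa$ with this limit.

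If $y=(y_\alpha)_{\alpha<\kappa}$ is a compatible sequence, then $j(y)$ is a compatible sequence of length $j(\kappa)$ which begins with $y$. Since $j$ fixes $I$ pointwise, the formula
\[
s(y)=j(y)_{\kappa+1}
\]
defines a map of presheaves $s\colon Y'_\kappa\to Y'_{\kappa+1}$. It is a section of the projection. By elementarity, the restriction of $g'_\kappa$ to $Y'_{\kappa+1}$ has a lift $l$ along $q'_\kappa$. Then $l\circ s$ is a lift of $g'_\kappa$.

The components of $l\circ s$ are functions from subsets of $V_{\kappa+1}$ to sets in $V_\kappa$. So $l\circ s$ is coded by a subset of $V_{\kappa+1}$, and it belongs to $M$. Thus $M$ satisfies that $g'_\alpha$ lifts along $q'_\alpha$ for some $\alpha<j(\kappa)$. The claim follows by elementarity.
\end{proof}

\subsection{Universal elements}\label{models}
Every presentable $\infty$-category is equivalent to a limit-closed full subcategory of the $\infty$-category $\PP$ of presheaves on some small simplicial category $B$ \cite[Theorem 5.5.1.1]{HTT}. We model $\PP$ by simplicial presheaves on $B$ with the injective model structure \cite[Propositions 4.2.4.4 and A.3.3.2]{HTT}. This is a simplicial model category in which every object is cofibrant. Its underlying category is a category of presheaves of sets on a small category with objects $(b,[n])$, so Lemma \ref{tower} applies to it.

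Let $\D\subset\PP$ be a full subcategory, and let $H\colon\D\to\mathscr S$ be a functor to spaces. The pairs $(Y,y)$ with $y\in H(Y)$ form the $\infty$-category of \emph{elements} of $H$, which is a left fibration over $\D$. An element determines evaluation maps
\[
\ev_y\colon\map(Y,E)\longrightarrow H(E).
\]
For a set of objects $\E$, we call $(Y,y)$ \emph{$\E$-universal} if $\ev_y$ is an equivalence for all $E\in\E$.

\begin{prop}\label{universal}
Let $\kappa$ be $(\kappa+2)$-strong with $B\in V_\kappa$. Suppose that $\D$ is closed under equivalences and $\kappa$-small limits in $\PP$, and that $H$ preserves $\kappa$-small limits. Let $\E$ be a set of fewer than $\kappa$ objects of $\D$, and let $(Z,z)$ be an element of $H$. Suppose that $Z$, the objects $E\in\E$ and the spaces $H(E)$ have fibrant models in $V_\kappa$. Then there is a morphism $(Y,y)\to(Z,z)$ such that $(Y,y)$ is $\E$-universal.
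\end{prop}
\begin{proof}
Suppose that there is none. We construct a continuous tower $(Y_\alpha)_{\alpha<\kappa}$ of fibrations between fibrant objects in $V_\kappa$, all representing objects of $\D$, together with a lift $(Y_\alpha,y_\alpha)$ of this diagram to the elements of $H$.

We start with a product of cotensors,
\[
Y_0=Z\times\prod_{E\in\E}E^{H(E)}.
\]
Then $H(Y_0)\simeq H(Z)\times\prod_E\map(H(E),H(E))$, and we let $y_0$ consist of $z$ and the identity maps. The projections define a map $H(E)\to\map(Y_0,E)$, which is a homotopy section of $\ev_{y_0}$. Consequently $\ev_{y_\alpha}$ will have a homotopy section for every $\alpha$ and every $E\in\E$.

Suppose that $(Y_\alpha,y_\alpha)$ has been constructed. It maps to $(Z,z)$, so $\ev_{y_\alpha}$ fails to be an equivalence for some $E\in\E$. A map with a homotopy section is an equivalence if it is injective on $\pi_0$ and on all homotopy groups. Hence there are $n\geq1$ and
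\[
u\colon\partial\Delta^n\to\map(Y_\alpha,E)
\]
such that $\ev_{y_\alpha}\circ u$ extends over $\Delta^n$ but $u$ does not. Let $g_\alpha\colon Y_\alpha\to E^{\partial\Delta^n}$ be adjoint to $u$, and let $q_\alpha$ be the fibration $E^{\Delta^n}\to E^{\partial\Delta^n}$. Then $g_\alpha$ does not lift along $q_\alpha$. Define
\[
Y_{\alpha+1}=Y_\alpha\times_{E^{\partial\Delta^n}}E^{\Delta^n}.
\]
This is a homotopy pullback, so it lies in $\D$, and
\[
H(Y_{\alpha+1})\simeq H(Y_\alpha)\times_{H(E)^{\partial\Delta^n}}H(E)^{\Delta^n}.
\]
An extension of $\ev_{y_\alpha}\circ u$ therefore gives a morphism $(Y_{\alpha+1},y_{\alpha+1})\to(Y_\alpha,y_\alpha)$, by which we prolong the lifted diagram.

At a limit ordinal $\lambda<\kappa$, put $Y_\lambda=\lim_{\alpha<\lambda}Y_\alpha$. The limit of a continuous tower of fibrations between fibrant objects is a homotopy limit. So $Y_\lambda$ lies in $\D$ and $H(Y_\lambda)\simeq\lim_{\alpha<\lambda}H(Y_\alpha)$. The lifted diagram is a point $y_\lambda$ of this limit, and it extends over the limit cone. All the objects stay in $V_\kappa$ because $\kappa$ is inaccessible.

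By construction, $g_\alpha$ lifts along $q_\alpha$ after restriction to $Y_{\alpha+1}$, while no $g_\alpha$ itself lifts. This contradicts Lemma \ref{tower}.
\end{proof}

Note that the elementary embedding is applied only to the tower and never to $H$. For this reason no accessibility or definability of $H$ is required.

\section{The special adjoint functor theorem}

\subsection{Statement of results}

\begin{thm}[SAFT]\label{SAFT}
Assume \textup{(S)}. Let $\D$ be a limit-closed full subcategory of a presentable $\infty$-category, and suppose that $\D$ has a cogenerating set. Let $\C$ be a locally small $\infty$-category. Then a functor $G\colon\D\to\C$ has a left adjoint if and only if it is continuous.
\end{thm}

The first assumption on $\D$ holds for every complete, locally small $\infty$-category with a small dense subcategory, by the restricted Yoneda embedding.

\begin{remark}
If $\D$ is an ordinary category, this is a case of Freyd's theorem, and (S) is not needed. In that case $\D$ is well-powered. For $Z\in\D$, let $Z'$ be the smallest subobject of $\prod_{E\in\E}E^{\Hom(Z,E)}$ through which the canonical map from $Z$ factors. Then $Z\to Z'$ is an epimorphism along which every map to an object of $\E$ extends, so it is invertible. Thus $\E$ cogenerates in Freyd's sense.
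\end{remark}

\begin{coro}\label{reflective}
Assume \textup{(S)}, and let $\E$ be a small set of objects of a presentable $\infty$-category $\C$.
\begin{enumerate}
\item The limit closure $\D$ of $\E$ is reflective in $\C$. It consists of the objects which are local for all the morphisms inverted by the functors $\map(-,E)$, $E\in\E$.
\item If $\E$ is cogenerating in $\C$, then $\D=\C$.
\end{enumerate}
\end{coro}
\begin{proof}
The inclusion has a left adjoint by Example \ref{closure} and Theorem \ref{SAFT}. A morphism is inverted by $\map(-,E)$ for all $E\in\E$ if and only if this holds for all $E\in\D$, that is, if and only if the left adjoint inverts it. Both claims follow.
\end{proof}

\begin{example}
Let $E$ be a spectrum. Taking $\E=\{\Sigma^nE\}_{n\in\mathbb Z}$ in spectra, or $\E=\{\Omega^\infty\Sigma^nE\}_{n\in\mathbb Z}$ in spaces, we find under (S) that $E^*$-localization exists and that the local objects form the limit closure of $\E$. Taking for $\E$ one arbitrary space gives the localizations at a space studied by Prze\'zdziecki \cite{Pr}.
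\end{example}

\subsection{Proof of Theorem \ref{SAFT}}
Right adjoints are continuous. Conversely, suppose that $G$ is continuous, and let $\E$ be a cogenerating set. We may regard $\D$ as a limit-closed subcategory of $\PP$, as in Subsection \ref{models}. Fix $c\in\C$ and put $H=\map_\C(c,G(-))$. This is a continuous functor with values in small spaces, and its $\infty$-category of elements is $G_{c/}$. By the general adjoint functor theorem \cite[Theorem 3.2.5]{NRS}, it suffices to find an element which maps to every other element.

By (S) and Proposition \ref{universal}, every element receives a morphism from an $\E$-universal one. Moreover, a morphism between two $\E$-universal elements is inverted by $\map(-,E)$ for all $E\in\E$, so it is an equivalence.

Fix an $\E$-universal element $(Y,y)$; one exists because $H$ sends the terminal object to a point. Given any element $(Z,z)$, choose a morphism
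\[
(Y',y')\longrightarrow(Y\times Z,(y,z))
\]
with $\E$-universal source. Its first component is an equivalence. Inverting it and composing with the second component gives $(Y,y)\to(Z,z)$. \qed

\section{Brown representability for the dual}

\subsection{Statement of the result}
A triangulated category $\mathcal T$ with products \emph{satisfies Brown representability for the dual} if every homological functor $\mathcal T\to\mathrm{Ab}$ that preserves small products is isomorphic to $\mathcal T(Y,-)$ for some $Y$.

\begin{thm}\label{Brown}
Assume \textup{(S)}. For a stable presentable $\infty$-category $\C$, the following are equivalent.
\begin{enumerate}
\item $\C$ has a cogenerator.
\item $\C=\Coloc(E)$ for some object $E$.
\item Every continuous functor from $\C$ to a locally small $\infty$-category has a left adjoint.
\item $\h\C$ satisfies Brown representability for the dual.
\end{enumerate}
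\end{thm}

\begin{example}
Let $A$ be any spectrum. Its Brown--Comenetz dual is a cogenerator for the $\infty$-category of $A_*$-local spectra. So under (S) every homological localization of spectra satisfies Brown representability for the dual.
\end{example}

\subsection{Proof of Theorem \ref{Brown}}
Conditions (1) and (2) are equivalent by Example \ref{closure} and Corollary \ref{reflective}, and (1) implies (3) by Theorem \ref{SAFT}.

\smallskip

(1)$\Rightarrow$(4). Let $\E$ be the set of shifts of a cogenerator, and let $H\colon\h\C\to\mathrm{Ab}$ be homological and preserve products. Call a pair $(Y,y\in H(Y))$ \emph{universal} if $[Y,E]\to H(E)$ is bijective for all $E\in\E$. We claim that for every $z\in H(Z)$ there are a universal pair $(Y,y)$ and a map $Y\to Z$ carrying $y$ to $z$.

The functor $H$ is given only on the homotopy category, so we first lift it on a small subcategory. Embed $\C$ in $\PP$. Choose a $(\kappa+2)$-strong $\kappa$ such that $V_\kappa$ contains $B$, the groups $H(E)$ for $E\in\E$, and fibrant models of $Z$ and of the objects of $\E$. Let $\A\subset\C$ be an essentially small stable subcategory which contains $Z$ and $\E$ and is closed under $\kappa$-small limits.

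The inclusion $\A^\op\to\C^\op$ extends to a colimit-preserving functor $\mathrm{Ind}(\A^\op)\to\C^\op$. Its composite with $H$ is a cohomological functor on $\h\,\mathrm{Ind}(\A^\op)$ that sends coproducts to products. By Brown representability for stable presentable $\infty$-categories \cite[Corollary 5.3.3]{NRS}, it is represented by an object of $\mathrm{Ind}(\A^\op)$. Such an object is a functor $\widetilde H\colon\A\to\mathscr S$ preserving finite limits, and we obtain natural isomorphisms
\[
\pi_n\widetilde H(A)\cong H(\Sigma^{-n}A)\qquad(A\in\A,\ n\geq0).
\]
These show that $\widetilde H$ preserves $\kappa$-small products, hence all $\kappa$-small limits. They also show that $\widetilde H(E)$ has a model in $V_\kappa$ for $E\in\E$. The claim now follows from Proposition \ref{universal}.

Fix a universal pair $(Y,y)$. Any map of universal pairs is an equivalence. Applying the claim to $(y,z)\in H(Y\times Z)$, as in the proof of Theorem \ref{SAFT}, shows that $[Y,Z]\to H(Z)$ is surjective for all $Z$. Suppose that $g\colon Y\to Z$ lies in its kernel. Then $y$ lifts to an element of $H(F)$, where $F$ is the fiber of $g$. Choose a universal pair $(Y',y')$ mapping to this lift. The composite $Y'\to F\to Y$ is an equivalence, so $g=0$. Hence $Y$ represents $H$.

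\smallskip

It remains to show that (3) and (4) fail when (1) does. This needs no large cardinals, and it uses a standard device (compare \cite{CN, MS}). For each small ordinal $\alpha$, choose $A_\alpha\not\simeq0$ such that $[A_\alpha,\Sigma^nZ]=0$ for all $n$ and all $Z$ with a model in $V_\alpha$. For any given $Z$, all but a small set of factors in
\[
\prod_\alpha\map(A_\alpha,Z)
\]
are contractible. So this formula defines a continuous functor to small spaces, and its $\pi_0$ is a homological functor that preserves products. If either were represented by an object $A$, every $A_\alpha$ would be a retract of $A$ in $\h\C$. But $[A_\alpha,A]=0$ for large $\alpha$. \qed

\section{The theorem is not provable in ZFC}

\subsection{Statement of results}
Fix an odd prime $p$ and put $k=\mathbb F_p$. Let $R_0$ be the algebra of $\omega\times\omega$ matrices over $k$ with finitely many nonzero entries, let $e_{mn}$ be its matrix units, and let $R=R_0\oplus k\cdot1$. Then $R$ is the union of the semisimple algebras $M_n(k)\times k$, along the maps $(A,t)\mapsto(\mathrm{diag}(A,t),t)$. It is countable and von Neumann regular, hence hereditary.

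Let $T=k^{(\omega)}$ be the left module of finite columns. It is faithful, simple and projective, with endomorphism ring $k$. We have $R_0=\bigoplus_nRe_{nn}\cong T^{(\omega)}$, where $T^{(J)}$ denotes a direct sum of copies of $T$. For a module $A$, we write
\[
H^0(A)=\Hom_R(A,T),\qquad H^1(A)=\Ext^1_R(A,T).
\]

\begin{thm}\label{L}
Assume \textup{(L)}.
\begin{enumerate}
\item The module $T$ is a cogenerator of $D(R)$, but $\Coloc(T)\neq D(R)$.
\item There is a spectrum $E$ such that the inclusion $\Coloc(E)\subset\Sp$ has no left adjoint. Moreover, $\h\Coloc(E)$ does not satisfy Brown representability for the dual.
\end{enumerate}
\end{thm}

\begin{coro}
If the existence of a strong cardinal is consistent, then the conclusions of Theorem \ref{SAFT} and of both parts of Corollary \ref{reflective} are independent of \textup{ZFC}.
\end{coro}

Part (1) is related to the failure of approximations for Whitehead groups found by Eklof and Shelah \cite{ES}. Their examples come from forcing, while ours uses the combinatorics of $L$.

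\subsection{Proof of Theorem \ref{L}(1)}
We use the following theorem of Eklof and Trlifaj \cite{ET}; see also \cite[Chapter XII]{EM}. Assume $V=L$, and let $N$ be a countable module over a countable hereditary ring. Then every module $A$ with $\Ext^1(A,N)=0$ is the union of a continuous chain, starting at $0$, whose successive quotients are countable and satisfy $\Ext^1(-,N)=0$.

\begin{lem}\label{cogen}
Assume $V=L$. If $H^0(A)=H^1(A)=0$, then $A=0$.
\end{lem}
\begin{proof}
Suppose that $A\neq0$, and let $A'$ be the first nonzero term of such a chain for $N=T$. Then $H^1(A')=0$. By Eklof's lemma $H^1(A/A')=0$, so $H^0(A)\to H^0(A')$ is onto. We may therefore assume that $A$ is countable.

Since $A$ is flat, it is the colimit of a sequence of finitely generated free modules $P_n$. The tower of countable groups $H^0(P_n)$ has $\lim=\lim^1=0$. A tower of countable groups with $\lim^1=0$ is Mittag-Leffler \cite{Gr}. So for each $n$ there is an $m$ such that $H^0(P_m)\to H^0(P_n)$ is zero. As $T$ is faithful, $P_n\to P_m$ is then zero, and $A=0$.
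\end{proof}

Every object of $D(R)$ is both the sum and the product of its shifted homology modules. Lemma \ref{cogen} thus shows that $T$ is a cogenerator.

\begin{lem}\label{chain}
Assume \textup{(L)}, and let $\theta$ be a small infinite regular cardinal. There are a projective module $M$, a continuous chain of submodules $(F_\gamma)_{\gamma\leq\theta}$ with $F_0=0$, and a map $h\colon F_\theta\to T$, such that $F_\gamma$ is a direct summand of $M$ for $\gamma<\theta$ and $h$ does not extend to $M$.
\end{lem}
\begin{proof}
For $\theta=\omega$, take $M=R$ and $F_n=\bigoplus_{i<n}Re_{ii}$, and let $h$ be nonzero on every $Re_{ii}$. Any map $R\to T$ vanishes on almost all of these summands.

Let $\theta>\omega$. By Jensen's theorems \cite{Je}, there is a non-reflecting stationary set $S\subset\theta$ of ordinals of cofinality $\omega$, and $\diamondsuit_S$ holds. Choose increasing cofinal maps $\eta_\delta\colon\omega\to\delta$ for $\delta\in S$. Form a module $A$ by attaching to $T^{(\theta)}$ one copy of $R$ for each $\delta\in S$, identifying its summand $Re_{nn}$ with the $\eta_\delta(n)$-th copy of $T$. Let $A_\gamma\subset A$ be generated by the copies of $T$ and of $R$ with index less than $\gamma$. These submodules form a continuous chain.

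Fix $\gamma<\theta$. Since $S$ does not reflect, there are integers $n_\delta$ for $\delta\in S\cap\gamma$ such that the sets $\{\eta_\delta(n)\mid n\geq n_\delta\}$ are pairwise disjoint (see \cite[Chapter VII]{EM}). Then $A_\gamma$ is the direct sum of the modules $R(1-\sum_{n<n_\delta}e_{nn})$ and the remaining copies of $T$. So it is projective.

On the other hand, $H^1(R/R_0)=k^\omega/k^{(\omega)}$, and the exact sequence
\[
0\to T^{(\theta)}\to A\to(R/R_0)^{(S)}\to0
\]
identifies $H^1(A)$ with the cokernel of
\[
k^\theta\longrightarrow\prod_{\delta\in S}k^\omega/k^{(\omega)},\qquad f\longmapsto(f\circ\eta_\delta)_\delta.
\]
If $(d_\delta\colon\delta\to k)_{\delta\in S}$ is a diamond sequence, then $(1+d_\delta\circ\eta_\delta)_\delta$ is not in the image. Hence $H^1(A)\neq0$.

Let $M_\gamma$ be the free module on the set $A_\gamma\setminus\{0\}$, let $M=M_\theta$, and put $F_\gamma=\ker(M_\gamma\to A_\gamma)$. For $\gamma<\theta$, the module $M/F_\gamma\cong A_\gamma\oplus M/M_\gamma$ is projective. Finally, $h$ exists because $H^1(M/F_\theta)\neq0$.
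\end{proof}

The next lemma extends the Specker--\L o\'s phenomenon from products to arbitrary towers.

\begin{lem}\label{slender}
Assume \textup{(L)}. Let $\alpha$ be a small limit ordinal, and let $(Y_\beta)_{\beta\leq\alpha}$ be a continuous tower of surjections of modules. Then every map $g\colon Y_\alpha\to T$ factors through some $Y_\beta$ with $\beta<\alpha$.
\end{lem}
\begin{proof}
Passing to a closed cofinal subset, we may assume that $\alpha=\theta$ is a regular cardinal. The maps $Y_\theta\to Y_\gamma$ are surjective; let $K_\gamma$ be their kernels. If the claim fails, then $g(K_\gamma)=T$ for all $\gamma<\theta$, since $T$ is simple.

Take $M$, $F_\gamma$ and $h$ from Lemma \ref{chain}. We construct maps $s_\gamma\colon M\to Y_\theta$ for $\gamma\leq\theta$ with two properties:
\begin{itemize}
\item $gs_\gamma=h$ on $F_\gamma$;
\item for $\gamma<\gamma'$, the map $s_{\gamma'}-s_\gamma$ vanishes on $F_\gamma$ and takes values in $K_\gamma$.
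\end{itemize}
Put $s_0=0$. Given $s_\gamma$, extend the map $h-gs_\gamma$ from the summand $F_{\gamma+1}$ to $M$. The extension factors through the projective module $M/F_\gamma$, so it lifts to a map $M/F_\gamma\to K_\gamma$. Adding this lift to $s_\gamma$ gives $s_{\gamma+1}$.

At a limit ordinal $\gamma$, the earlier maps determine a map $M\to Y_\gamma$ and a lift $F_\gamma\to Y_\theta$ of its restriction. If $\gamma<\theta$, we obtain $s_\gamma$ by lifting on a complement of $F_\gamma$. If $\gamma=\theta$, the first of these maps is already $s_\theta$. Now $gs_\theta$ extends $h$ to $M$, which is impossible.
\end{proof}

By induction on the order type of $J$, Lemma \ref{slender} gives $H^0(T^J)=k^{(J)}$ for every small set $J$. The following proposition completes the proof of Theorem \ref{L}(1).

\begin{prop}\label{notin}
Assume \textup{(L)}. Then $X=T^{(\omega)}$ does not belong to $\Coloc(T)$.
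\end{prop}
\begin{proof}
Choose a basis $J$ of $H^0(X)$ and put $Y_0=T^J$. The canonical map $X\to Y_0$ is an isomorphism on $H^0$. Define a continuous tower over all small ordinals by extensions
\[
0\to T^{J_\alpha}\to Y_{\alpha+1}\to Y_\alpha\to0
\]
whose components form a basis $J_\alpha$ of $H^1(Y_\alpha)$. The connecting map from $H^0(T^{J_\alpha})=k^{(J_\alpha)}$ to $H^1(Y_\alpha)$ is bijective. So $Y_{\alpha+1}\to Y_\alpha$ induces an isomorphism on $H^0$ and the zero map on $H^1$. Together with Lemma \ref{slender}, this gives $H^0(Y_\alpha)=H^0(Y_0)$ for all $\alpha$.

Since $X$ is projective, there are compatible lifts $X\to Y_\alpha$. Consider the objects $Z\in D(R)$ for which
\[
\colim_\alpha\,[Y_\alpha,\Sigma^nZ]\longrightarrow[X,\Sigma^nZ]
\]
is bijective for all $n$. They include $T$, and they are closed under shifts and fibers. They are also closed under small products, since every small set of indices is bounded. So they include $\Coloc(T)$.

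If $X\in\Coloc(T)$, then the identity of $X$ factors through some $Y_\alpha$, and we obtain a surjection $f\colon Y_\alpha\to T^{(\omega)}$. Its coordinates $f_n$ are linearly independent elements of $H^0(Y_\alpha)=k^{(J)}$. Choose a linear form on $k^{(J)}$ with value $1$ on every $f_n$, and view it as an element $a\in k^J$. For $0\neq t\in T$, any lift of $(a_jt)_j\in Y_0$ to $Y_\alpha$ has value $t$ under every $f_n$. This is impossible for a map to a direct sum.
\end{proof}

\subsection{Realizing the ring in spectra}
This subsection is in ZFC. We use the theorem of Lin \cite{Lin} and Margolis \cite{Mar} that $[\Sigma^nH\mathbb F_p,Y]=0$ for all $n$ and all finite spectra $Y$. We write $\mathbb S$ for the sphere spectrum, and we call a finite spectrum \emph{torsion} if a power of $p$ annihilates its identity. The infinite smash products below are modelled on the infinite tensor products of \cite{DP}.

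\begin{lem}\label{dense}
Let $Y$ be a finite torsion spectrum and let $c\geq1$. There are a finite spectrum $X$ with cells in dimensions at least $c$ and a map $\gamma\colon X\to\mathbb S$ such that $\gamma^*\colon\pi_0Y\to[X,Y]$ is injective.
\end{lem}
\begin{proof}
On the function spectrum $F(H\mathbb Z,Y)$, the prime $p$ acts both invertibly and nilpotently, so this spectrum vanishes. Hence $F(\tau_{<c}\mathbb S,Y)=0$, and $\pi_0Y\cong[\tau_{\geq c}\mathbb S,Y]$. The spectrum $\tau_{\geq c}\mathbb S$ has finite skeleta $X_m$, and all the groups $[\Sigma^nX_m,Y]$ are finite. So $\pi_0Y\cong\lim_m[X_m,Y]$, and this finite group injects into one of the terms.
\end{proof}

\begin{lem}\label{pairing}
Let $Y$ be a finite torsion spectrum. There are finite spectra $M$ and $M'$, and elements $x_1,x_2\in\pi_0M$, $x'_1,x'_2\in\pi_0M'$ and $w\in\pi_0(M\wedge M')$, such that $x_i\wedge x'_j=\delta_{ij}w$ and multiplication by $w$ is injective on $\pi_0Y$.
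\end{lem}
\begin{proof}
Use Lemma \ref{dense} to choose $\gamma_i\colon X_i\to\mathbb S$ for $i=1,2,3$ in turn. We require that $\gamma_1^*$, $\gamma_2^*$ and $\gamma_3^*$ be injective on $\pi_0$ of, respectively,
\[
Y,\qquad C_1=\mathrm{cofib}(X_1\to\mathbb S)\wedge Y,\qquad C_2=\mathrm{cofib}(X_1\oplus X_2\to\mathbb S)\wedge Y.
\]
We also take $X_i$ so highly connected that $\pi_n(X_i\wedge Y)=0$ for $n\leq0$ and $[X_j,X_i\wedge Y]=0$ for $j<i$. In particular, $\pi_0Y$ injects into $\pi_0C_1$ and $\pi_0C_2$.

Let $M$ be the cofiber of the map $X_1\oplus X_2\oplus X_3\to\mathbb S\oplus\mathbb S$ with components $(\gamma_1,0)$, $(0,\gamma_2)$ and $(-\gamma_3,-\gamma_3)$. Let $x_1,x_2$ be its two bottom cells. Let $D$ be the fiber of $(\gamma_1,\gamma_2,\gamma_3)\colon X_1\oplus X_2\oplus X_3\to\mathbb S$, and let $r_i\colon D\to X_i\to\mathbb S$ be the composites, so that $r_1+r_2+r_3=0$. In $[D,M]$ we have
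\[
x_1r_1=x_2r_2=(x_1+x_2)r_3=0,\qquad\text{hence}\qquad x_1r_2=-x_2r_1.
\]
Let $M'$ be the dual of $D$, and put $x'_1=r_2$, $x'_2=-r_1$ and $w=x_1r_2$. The required relations hold.

Suppose that $u\in\pi_0Y$ is annihilated by $w$. By the definition of $M$, there are maps $t_i\colon D\to X_i\wedge Y$ such that
\[
\gamma_1t_1-\gamma_3t_3=ur_2,\qquad\gamma_2t_2-\gamma_3t_3=0
\]
in $[D,Y]$. Since $\pi_{-1}(X_i\wedge Y)=0$, each $t_i$ extends over $X_1\oplus X_2\oplus X_3$. The extension has components $t_{ij}\colon X_j\to X_i\wedge Y$, and $t_{ij}=0$ for $j<i$. A map on $X_1\oplus X_2\oplus X_3$ that vanishes on $D$ factors through $\mathbb S$. So there are $v,v'\in\pi_0Y$ such that, for $j=1,2,3$,
\[
\gamma_1t_{1j}-\gamma_3t_{3j}=(v+\delta_{2j}u)\gamma_j,\qquad\gamma_2t_{2j}-\gamma_3t_{3j}=v'\gamma_j.
\]
For $j=1$, the second equation gives $v'\gamma_1=0$, so $v'=0$. For $j=3$, the difference of the equations shows that $v\gamma_3$ vanishes in $[X_3,C_2]$, so $v=0$. For $j=2$, the first equation now shows that $u\gamma_2$ vanishes in $[X_2,C_1]$. Hence $u=0$.
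\end{proof}

\begin{prop}\label{bimodule}
There are spectra $P$ and $N$, with a left and a right action of $R$ respectively in the homotopy category, such that $\pi_*(P\wedge N)\cong J_*\otimes_kR$ as $R$-bimodules. Here $J_*$ is a graded vector space with $J_0\neq0$.
\end{prop}
\begin{proof}
Applying Lemma \ref{pairing} twice and smashing gives four pairs of elements with the same properties, of which we use three. Start with $F_0=F'_0=\mathbb S/p$. Applying this to $Y=F'_n\wedge F_n$, we obtain spectra $F_{n+1}=F_n\wedge M$ and $F'_{n+1}=F'_n\wedge M'$, and maps
\[
a,b,c\colon F_n\to F_{n+1},\qquad a',b',c'\colon F'_n\to F'_{n+1}.
\]
We have $a'\wedge a=b'\wedge b=c'\wedge c=w_n$, where $w_n$ is injective on $\pi_0$, and all mixed smash products vanish. Let $J_*$ be the colimit of $\pi_*(F'_n\wedge F_n)$ along the $w_n$. Then $J_0\neq0$.

Let $N$ be the colimit of the spectra $F_n^{\oplus n}\oplus F_n$ along the maps
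\[
(x_0,\dots,x_{n-1};z)\longmapsto(ax_0,\dots,ax_{n-1},bz;cz).
\]
Define $P$ in the same way from the primed data. Put $G=\colim(F_n,a)$, and let $N^{(m)}$ be the colimit over $n\geq m$ of the summands with coordinates $x_m,\dots,x_{n-1},z$. Then $N^{(0)}=N$ and $N^{(m)}\simeq G\oplus N^{(m+1)}$. These splittings give maps $i_m\colon G\to N$ and $\rho_m\colon N\to G$ with $\rho_mi_n=\delta_{mn}$. Also $p$ annihilates the identity of $N$, since $N$ has the smash factor $\mathbb S/p$ and $p$ is odd. So $e_{mn}\mapsto i_n\rho_m$ defines a right action of $R$ on $N$. Likewise $e_{mn}\mapsto i_m\rho_n$ defines a left action on $P$.

At stage $n$, an element of $\pi_*(P\wedge N)$ is a square matrix with entries in $\pi_*(F'_n\wedge F_n)$. Its rows and columns are indexed by $0,\dots,n-1,z$. The transition map kills the entries $(i,z)$ and $(z,j)$ for $i,j<n$, and it applies $w_n$ to the entries $(i,j)$. It applies $w_n$ to the entry $(z,z)$ and places the result at both $(n,n)$ and $(z,z)$. The colimit is therefore $J_*\otimes\colim_n(M_n(k)\times k)=J_*\otimes R$, and the two actions are left and right multiplication.
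\end{proof}

\subsection{Proof of Theorem \ref{L}(2)}
For a spectrum $W$, consider the $R$-modules $\Psi_nW=\pi_n(P\wedge W)$. Choose an injective resolution $0\to T\to I^0\to I^1\to0$. The functors $\Hom_R(\Psi_0(-),I^j)$ are representable, and we let $E$ be the fiber of the induced map of representing spectra. There are natural exact sequences
\[
0\to H^1(\Psi_{-1}W)\to[W,E]\to H^0(\Psi_0W)\to0.
\]
In particular, the left $R$-module $[\Sigma^nN,E]\cong\Hom_R(J_{-n}\otimes R,T)$ is a product of copies of $T$.

Let $\K$ be the class of modules that lie in $\Coloc(T)$. It is closed under products, extensions and retracts. It is also closed under kernels and cokernels, because complexes over $R$ split. So the spectra $W$ with $[\Sigma^nN,W]\in\K$ for all $n$ form a colocalizing subcategory, and this subcategory contains $\Coloc(E)$.

Put $X=\bigoplus_\omega N$. It suffices to show that the functor $[X,-]$ on $\h\Coloc(E)$ is not representable. Suppose that it is represented by a map $X\to W$ with $W\in\Coloc(E)$, and let $C$ be the cofiber. Then $[\Sigma^nC,E]=0$ for all $n$. By Lemma \ref{cogen} we get $\Psi_*C=0$, so
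\[
\Psi_0W\cong\Psi_0X\cong J_0\otimes R^{(\omega)}.
\]
Choose $j\in J_0$ and a linear form $\ell\colon J_0\to k$ with $\ell(j)=1$. Consider the $R$-linear maps
\[
R^{(\omega)}\longrightarrow[N,W]\xrightarrow{\ \Psi_0\ }\Hom_R(J_0\otimes R,\,J_0\otimes R^{(\omega)})\longrightarrow R^{(\omega)}.
\]
The first is given by the summands of $X$. The last evaluates at $j\otimes1$ and applies $\ell$. The composite is the identity. Since $[N,W]\in\K$, it follows that $R^{(\omega)}$ and its summand $T^{(\omega)}$ lie in $\K$. This contradicts Proposition \ref{notin}. \qed

\section{The need for an ambient presentable $\infty$-category}

\subsection{Statement of the result}
Every monomorphism in a stable $\infty$-category is an equivalence, so such an $\infty$-category is automatically well-powered. The opposite of the $\infty$-category in the next theorem therefore satisfies the literal translation of Freyd's hypotheses.

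\begin{thm}\label{ZFC}
In \textup{ZFC}, there is a locally small, cocomplete, stable $\infty$-category $\C$ with the following properties. It is generated under colimits by the shifts of one object, it admits a colimit-preserving functor $U\colon\C\to D(k)$ with no right adjoint, and $\h\C$ does not satisfy Brown representability.
\end{thm}

\subsection{Proof of Theorem \ref{ZFC}}
For a $k$-vector space $A$ and an infinite cardinal $\theta$, let $\Phi_\theta A$ be the quotient of $A^\theta$ by the subspace of families whose span has dimension less than $\theta$. It vanishes for $\theta>\dim A$. So $\Phi A=\bigoplus_\theta\Phi_\theta A$ is small, and $\Phi$ is an additive functor.

If $\nu=\dim A$ is infinite, then $|\Phi A|>|A|$. To see this, index a basis $(v_{ab})$ by $\nu\times\nu$. The families $(\chi(a)v_{ab})_{a,b}$, for $\chi\colon\nu\to\{0,1\}$, give $2^\nu$ distinct elements of $\Phi_\nu A$.

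Applied degreewise to complexes, $\Phi$ defines an exact endofunctor of $D(k)$ that commutes with cohomology. Consider the lax equalizer of $\mathrm{id}$ and $\Phi$, whose objects are the pairs $(A,\,d\colon A\to\Phi A)$. By \cite[Proposition II.1.5]{NS}, it is stable and cocomplete, the forgetful functor $U$ preserves colimits, and its mapping spaces are the equalizers
\[
\map\bigl((A,d),(A',d')\bigr)\simeq\mathrm{Eq}\bigl(\map(A,A')\rightrightarrows\map(A,\Phi A')\bigr).
\]
In particular, it is locally small. Let $\C$ be the localizing subcategory generated by $K=(k,0)$.

Put $W=k^{(\omega)}$. The functor $Z\mapsto\Hom_k(\pi_0UZ,W)$ on $\h\C$ is cohomological and sends coproducts to products. It would be representable if $U$ had a right adjoint. Suppose that it is represented by $C$, and put $A=\pi_0UC$. Then $[K,C]\cong W$ and $[K,\Sigma C]=0$. The formula for mapping spaces gives an exact sequence
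\[
[K,C]\longrightarrow A\longrightarrow\Phi A\longrightarrow[K,\Sigma C]=0.
\]
The universal element $A\to W$ is a retraction of the first map, so $A$ is infinite-dimensional. But then $A$ cannot map onto $\Phi A$. \qed

\end{document}
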